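\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T^2}
\newcommand{\pat}{\partial_t}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\DeclareMathOperator{\diag}{diag}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Universal dynamics of the logistic Keller-Segel system]{Universal dynamics of the $2$D Keller-Segel system with a logistic source on the flat torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

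\begin{abstract}
We study the two dimensional Keller-Segel system with a logistic source and a diffusion of order $0<\alpha\le 2$, either parabolic-elliptic or doubly parabolic. We prove that every flow without rest points on every closed manifold occurs, up to an arbitrarily small perturbation, on an invariant manifold of positive solutions. The coefficients are constant and the flat torus is fixed. Only two numbers, the sensitivity and the growth rate, depend on the flow. On the plane a single equation is enough: for a generic sensitivity slightly above the Turing threshold, its doubly periodic solutions carry all these flows.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behaviour of the system
\begin{equation}\label{KS}
\begin{aligned}
\pat u&=-\Lambda^\alpha u-\chi\nabla\cdot(u\nabla v)+ru(1-u),\\
\tau\pat v&=\Delta v-v+u
\end{aligned}
\end{equation}
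on a flat two-dimensional torus. Here $\Lambda^\alpha=(-\Delta)^{\alpha/2}$ with $0<\alpha\le2$, and $\chi>0$, $r>0$, $\tau\ge0$ are constants. The unknowns are a density of cells $u$ and a density $v$ of the chemical that attracts them \cite{KS}. The system includes:
\begin{itemize}
\item for $\alpha=2$, $\tau=0$, the parabolic-elliptic model of Tello \& Winkler \cite{TW};
\item for $\alpha=2$, $\tau>0$, the chemotaxis-growth model of \cite{OTYM,PH};
\item for $\alpha<2$, $\tau=0$, the active scalar equation
$$
\pat u=-\Lambda^\alpha u+\chi\nabla\cdot(uB(u))+ru(1-u),\qquad B(u)=-\nabla(1-\Delta)^{-1}u,
$$
of Burczak \& Granero-Belinch\'on \cite{BG}.
\end{itemize}

\subsection{The Keller-Segel system with a logistic source}
For $\alpha=2$ any $r>0$ rules out blow up in two dimensions \cite{OTYM,TW}. For $\tau=0$ the same is true with a weaker dissipation, provided that
\begin{equation}\label{BGrange}
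\alpha>2\left(1-\frac r\chi\right),
\end{equation}
and then the solutions are bounded uniformly in time \cite{BG,BG5}. In three dimensions a weak logistic damping does allow blow up \cite{LWZ}.

Much less is known about what the global solutions do. They converge to $u=1$ if the chemotaxis is weak, see \cite{BG5} and its references. For strong chemotaxis there are finite-dimensional attractors \cite{OTYM} whose dimension can be large \cite{ATEYM}. Painter \& Hillen \cite{PH} computed solutions whose aggregates emerge and merge irregularly, and \cite{BG2} reports the same for fractional diffusion. Oscillations and the motion of spikes have been studied numerically and asymptotically in \cite{EIM,KWW}. A large dimension, however, says nothing about the flow on the attractor, since gradient systems also have large attractors.

The strongest way to show that an equation has complicated dynamics is to find arbitrary dynamics inside it. This was done for scalar parabolic equations by Pol\'a\v cik \cite{Pol}, Prizzi \& Rybakowski \cite{PR} and Dancer \& Pol\'a\v cik \cite{DP}, for reaction-diffusion systems by Vakulenko \cite{Vak}, and for the Euler equations by Tao \cite{Tao} and Torres de Lizaur \cite{TdL}. In these works the prescribed vector field is encoded in an infinite-dimensional parameter: a nonlinearity, variable coefficients, a domain or a Riemannian manifold. System \eqref{KS} on a flat torus has no such parameter.

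\subsection{A question and an outline of the answer}
We address the following problem.
\begin{center}
\emph{Once the logistic source has suppressed blow up, which dynamics can \eqref{KS} have?}
\end{center}
The answer is that there is essentially no restriction.

\vskip 2mm
\emph{Fix $\alpha$, $\tau$ and the torus $(\RR/2\pi\ZZ)^2$. Up to an arbitrarily small error, every flow without rest points on a closed manifold is a subsystem of \eqref{KS} for an open set of pairs $(\chi,r)$ satisfying \eqref{BGrange} (Theorem \ref{th:torus}). If the period is left free, one choice of $(\chi,r)$ serves for all flows at once (Theorem \ref{th:plane}).}
\vskip 2mm

The prescribed flow is encoded in the prime factors of two integers. Above the Turing threshold the neutral wave vectors fill two circles. We choose $(\chi,r)$ so that the squared radii are integers $N_1,N_2$, built from Gaussian primes in such a way that the lattice points on the circles include prescribed directions. The energies of these Fourier modes obey a Lotka-Volterra system, whose coefficients are fixed functions of the angles between the modes. These functions have poles. Hence modes placed at nearly resonant angles form strongly coupled chains.

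The main observation is that such a chain transmits much better in one direction than in the other. It can therefore be used as a one-way connection. With these connections we assemble an arbitrary Lotka-Volterra system, and from Lotka-Volterra systems we obtain arbitrary flows without rest points.

Several ingredients have a history. The effect of nearly resonant triads on cubic coefficients, and the role of two critical circles, are known in pattern formation \cite{STS,RSS}. Gaussian primes were used to place lattice points on circles by Cilleruelo \cite{Cil}. Kozlov \& Vakulenko \cite{KV} realized arbitrary dynamics on level sets of first integrals of Lotka-Volterra systems. Such level sets do not survive perturbations, so we need a different construction. Finally, for $\alpha\le1$ the drift is not a lower order term, and we construct the centre manifold by the coercivity method of Kato \cite{Kato}.

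\subsection{Plan of the paper}
Section \ref{sec:2} fixes the notation and the meaning of `subsystem'. The theorems are stated in Section \ref{sec:3}. Section \ref{sec:4} carries out the construction under a condition on the cubic coefficients. This condition is verified in Sections \ref{sec:5} and \ref{sec:6}.

\section{Preliminaries}\label{sec:2}
The numbers $\alpha\in(0,2]$ and $\tau\ge0$ are fixed throughout.

\subsection{Notation}
We write $\TT_L=(\RR/2\pi L\ZZ)^2$ and $\TT=\TT_1$. Let
$$
\psi(s)=\frac{\chi}{1+s},\qquad D(s)=s^{\alpha/2}+r-s\psi(s).
$$
For $s>0$ we have $D(s)=\frac{s}{1+s}(\chi_*(s)-\chi)$, where $\chi_*(s)=(s^{\alpha/2}+r)(1+1/s)$. The function $\chi_*$ is strictly convex in $\log s$ and tends to infinity at $0$ and at $\infty$. The \emph{Turing threshold} is
$$
\chi_T=\min_{s>0}\chi_*(s),
$$
which equals $(1+\sqrt r)^2$ for $\alpha=2$. For $\chi>\chi_T$ the function $D$ has exactly two zeros $s_1<s_2$. They are simple and analytic in $\chi$. As $\chi$ grows, $s_1$ decreases and $s_2$ increases to infinity. The letters $a,b,c$, used as indices, take the values $1,2$.

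Put $w=u-1$ and $\zeta=(1-\Delta)(v-1)$. For $\tau>0$ the pair $U=(w,\zeta)$ solves
\begin{equation}\label{eqU}
\pat U=\cL U+\cN(U,U).
\end{equation}
Here $\cL$ acts on the mode $e^{ik\cdot x/L}$, with $s=|k|^2/L^2$, by the matrix
$$
\cL(s)=\begin{pmatrix}-s^{\alpha/2}-r& s\psi(s)\\ (1+s)/\tau&-(1+s)/\tau\end{pmatrix},
$$
and $\cN$ is the symmetric bilinear map with
$$
\cN(U,U)=\left(-\chi\nabla\cdot(w\nabla(1-\Delta)^{-1}\zeta)-rw^2,\;0\right).
$$
The matrix $\cL(s)$ has real eigenvalues, negative trace and determinant $(1+s)D(s)/\tau$. Its kernel at $s=s_a$ is spanned by $(1,1)$. The spectral projection onto this kernel maps $(1,0)$ to $\kappa_a(1,1)$, where
\begin{equation}\label{kappa}
\kappa_a=\left(1+\frac{\tau\chi s_a}{(1+s_a)^2}\right)^{-1}.
\end{equation}
For $\tau=0$ we have $\zeta=w$, and \eqref{eqU} is the scalar equation with $U=w$, $\cL=-D$ and $\kappa_a=1$.

Take two unit Fourier modes with $\zeta=w$ and squared wave numbers $s,s'$, and let $s''$ be the squared wave number of their product. The first component of $\cN$ on them is their product times
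\begin{equation}\label{Q}
Q(s'';s,s')=\tfrac14\left[(s''+s-s')\psi(s)+(s''+s'-s)\psi(s')\right]-r.
\end{equation}
We abbreviate $Q^c_{ab}=Q(s_c;s_a,s_b)$.

\subsection{Function spaces}
On a torus of dimension $d$ and for an integer $\sigma$, we denote the product and the norm of $H^\sigma$ by $\langle\cdot,\cdot\rangle_\sigma$ and $\|\cdot\|_\sigma$. For $\sigma>d/2+1$ this space is an algebra, and the classical commutator estimate
\begin{equation}\label{comm}
\|\partial^\nu(V\cdot\nabla h)-V\cdot\nabla\partial^\nu h\|_{0}\le C\|V\|_\sigma\|h\|_\sigma,\qquad|\nu|\le\sigma,
\end{equation}
holds. The $C^l$ norms on a manifold refer to a fixed metric.

\subsection{Realization of vector fields}

\begin{defi}\label{def:real}
Let $X$ be a smooth vector field on a manifold $\cM$, let $\cK\subset\cM$ be compact, $l\ge3$ and $0<\varepsilon<1$. System \eqref{KS} on $\TT_L$ \emph{$(l,\varepsilon)$-realizes $X$ on $\cK$} if there are a neighbourhood $O$ of $\cK$, a $C^l$ vector field $Y$ on $O$, a $C^l$ embedding $\iota:O\to C^l(\TT_L;\RR^2)$ and a constant $c_*>0$ such that
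$$
\|Y-X\|_{C^l(\cK)}<\varepsilon,\qquad \sup_{\xi\in O}\|\iota(\xi)-(1,1)\|_{C^l}<\varepsilon,
$$
and $(u,v)(t)=\iota(\xi(c_*t))$ is a classical solution of \eqref{KS} whenever $\dot\xi=Y(\xi)$.
\end{defi}

If $\cM$ is closed, we always take $\cK=\cM$. Then $\iota(\cM)$ is a compact invariant manifold. It consists of positive solutions defined for all $t\in\RR$.

\section{Main results}\label{sec:3}

\begin{teo}[Universality on a fixed torus]\label{th:torus}
Let $0<\alpha\le2$ and $\tau\ge0$. Let $X$ be a smooth, nowhere vanishing vector field on a closed manifold, $l\ge3$ and $0<\varepsilon<1$. There is a nonempty open set of pairs $(\chi,r)$ with
$$
1-\varepsilon<\frac r\chi<1
$$
for which \eqref{KS} on $\TT$ $(l,\varepsilon)$-realizes $X$.
\end{teo}

For $\varepsilon\le\alpha/2$ these pairs satisfy \eqref{BGrange}. To state the second result, let $\mathcal I(\alpha,r)$ be the open set of those $\chi>\chi_T$ for which
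\begin{equation}\label{signs}
s_2<4s_1,\qquad Q^1_{12}Q^2_{11}>0,\qquad Q^1_{22}Q^2_{12}>0.
\end{equation}

\begin{teo}[Universality of a single equation on the plane]\label{th:plane}
Let $0<\alpha\le2$, $\tau\ge0$ and $r>0$. Every $\chi$ in a residual subset of $\mathcal I(\alpha,r)$ has the following property. For every smooth, nowhere vanishing vector field $X$ on every closed manifold, every $l\ge3$ and every $0<\varepsilon<1$, there are arbitrarily large $L$ such that \eqref{KS} on $\TT_L$ $(l,\varepsilon)$-realizes $X$.

If $r\ne(4/\alpha-1)^{\alpha/2}$, then $\mathcal I(\alpha,r)$ contains an interval $(\chi_T,\chi_1)$.
\end{teo}

For the classical diffusion the last condition reads $r\ne1$.

\begin{corol}
In the setting of either theorem, each of the following occurs on a compact invariant manifold of positive solutions of \eqref{KS}:
\begin{enumerate}
\item a first-return map arbitrarily $C^l$-close to any given diffeomorphism of a closed manifold;
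\item a flow orbit equivalent to any given Anosov flow;
\item a flow with positive topological entropy and any given number $n\ge1$ of positive Lyapunov exponents.
\end{enumerate}
\end{corol}
\begin{proof}
For (1) take the suspension of the diffeomorphism. For (2) use the structural stability of Anosov flows. For (3) take the suspension of a hyperbolic automorphism of a torus with $n$ expanding directions.
\end{proof}

\begin{remark}
The threshold $\chi_T$ cannot be lowered in Theorem \ref{th:plane}. For instance, for $\tau=0$ and $\chi<\chi_T$ we have $D\ge r(1-\chi/\chi_T)$. Testing with $w$ gives, on every $\TT_L$,
$$
\frac12\frac{d}{dt}\|w\|_{L^2}^2\le-\left[r\left(1-\frac\chi{\chi_T}\right)-\left(\frac\chi2+r\right)\|w\|_{L^\infty}\right]\|w\|^2_{L^2}.
$$
So the solutions that stay close to $1$ converge to it.
\end{remark}

\begin{remark}
The invariant manifolds are not attracting, because the modes with $s_1<s<s_2$ are unstable. The sets of parameters are open, but we have no useful bound on their size. The absence of rest points is needed only in Lemma \ref{lem:flows}. A field $X$ with zeros is covered after adding a clock, that is, as $X+\partial_\phi$ on $\cM\times\mathbb S^1$. The method uses angles between wave vectors and says nothing about one space dimension.
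\end{remark}

\section{Auxiliary results}\label{sec:4}

In this section $\cU$ is either an open set of pairs $(\chi,r)$, with $L=1$, or an open set of pairs $(\chi,L)$, with $r$ fixed. Let $\cR=\cR(\cU)$ be the class of smooth vector fields $X$ with the following property: for all $\cK,l,\varepsilon$, the field $X$ is $(l,\varepsilon)$-realized on $\cK$ for all parameters in some nonempty open subset of $\cU$.

\subsection{Elimination of fast variables}
We use the persistence theorem for normally hyperbolic manifolds \cite{F1,F2,HPS} in two forms.

\begin{enumerate}
\item[(P1)] If a closed invariant manifold of a smooth field $Z_0$ is $l$-normally hyperbolic, then every field $Y$ close to $Z_0$ in $C^{l+1}$ has an invariant $C^l$ manifold nearby. It converges to the original one in $C^l$ as $Y\to Z_0$.
\item[(P2)] Let $\Sigma$ be a submanifold of zeros of $Z_0$, at each point of which $DZ_0$ has exactly $\dim\Sigma$ eigenvalues on the imaginary axis. Then for every $l$ the same conclusion holds near any compact subset of $\Sigma$, with `invariant' meaning that $Y$ is tangent to the manifold.
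\end{enumerate}

\begin{lem}\label{lem:closure}
(i) The class $\cR$ is closed under restriction to open sets, diffeomorphisms, multiplication by positive constants and limits in $C^\infty_{loc}$.

(ii) Let $Z_\eta\in\cR$ converge to $Z_0$ in $C^\infty_{loc}$ along a sequence $\eta\downarrow0$, and let $\Sigma$ be as in (P2). Suppose that $\Pi$ is a smooth retraction of a neighbourhood of $\Sigma$ onto $\Sigma$ and that $\eta^{-1}D\Pi\, Z_\eta\to F$ in $C^\infty_{loc}$. Then $F|_\Sigma\in\cR$.
\end{lem}
\begin{proof}
Part (i) follows from the definition. For (ii), fix a compact $\cK\subset\Sigma$ and $l$. For an open set of parameters, \eqref{KS} carries through an embedding $\iota$ a field $Y_\eta$ with $\|Y_\eta-Z_\eta\|_{C^{l+1}}\le\eta^2$ on a compact neighbourhood of $\cK$. By (P2), for small $\eta$ the field $Y_\eta$ is tangent to the image of a section $j_\eta$ of $\Pi$, and $j_\eta$ tends to the inclusion in $C^l$. The field induced on $\Sigma$ is $(D\Pi\,Y_\eta)\circ j_\eta=\eta(F|_\Sigma+o(1))$ in $C^l(\cK)$. It is carried by the embedding $\iota\circ j_\eta$.
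\end{proof}

\subsection{Lattice points on two circles}
For integers $N_1<N_2$ let $\cC_a=\{k\in\ZZ^2:|k|^2=N_a\}$ and $\cC=\cC_1\cup\cC_2$. We call $(N_1,N_2)$ \emph{nonresonant} if no three vectors of $\cC$ sum to zero, and four vectors of $\cC$ sum to zero only when they form two opposite pairs. Repetitions are allowed in these sums.

\begin{lem}\label{lem:lattice}
Let $\theta>1$. For $a=1,2$ let $\Theta_a$ and $\phi_{a,1},\dots,\phi_{a,n_a}$ be real numbers. There is a sequence of nonresonant pairs with $N_1\to\infty$ and $N_2/N_1\to\theta$, along which $\cC_a$ has a fixed number of points. Their arguments converge to the numbers
\begin{equation}\label{dirs}
\pm\Big(\sum_{j\in I}\phi_{a,j}+(|I|-1)\Theta_a\Big)+\frac{m\pi}2,\qquad I\subset\{1,\dots,n_a\},\quad m=0,1,2,3.
\end{equation}
\end{lem}
\begin{proof}
Put $\varphi_{a,j}=(\phi_{a,j}+\Theta_a)/2$ for $j\ge1$, and $\varphi_{a,0}=\Theta_a-\sum_{j\ge1}\varphi_{a,j}$. By Hecke's theorem \cite{Hecke}, every open sector of the plane contains infinitely many Gaussian primes. So we can choose Gaussian primes $\mathfrak p_{a,j}$, $0\le j\le n_a$, with arguments arbitrarily close to $\varphi_{a,j}$, whose norms are distinct primes $\equiv1\pmod 4$.

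Let $m_a=\prod_j|\mathfrak p_{a,j}|^2$. By the prime number theorem in progressions, there are arbitrarily large distinct primes $q_1,q_2\equiv3\pmod4$ with $q_2^2m_2/(q_1^2m_1)$ arbitrarily close to $\theta$. We take both larger than $4\sqrt{m_1+m_2}$ and set $N_a=q_a^2m_a$.

By unique factorization, $\cC_a$ consists of the numbers $i^mq_a\prod_j\mathfrak p'_{a,j}$, where each $\mathfrak p'_{a,j}$ is $\mathfrak p_{a,j}$ or its conjugate. Their arguments are close to $\sum_j\pm\varphi_{a,j}+m\pi/2$, and this is the list \eqref{dirs}.

A vanishing sum of at most four vectors of $\cC$ has the form $q_1z_1+q_2z_2=0$, with $z_a\in\ZZ[i]$ and $|z_1|<q_2$. Hence $z_1=z_2=0$, so the vectors on each circle sum to zero separately. An odd number of them cannot do so, because each has an odd sum of coordinates. Four vectors of equal length with zero sum are the sides of a rhombus, possibly degenerate, so they form two opposite pairs.
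\end{proof}

\subsection{The amplitude equations}
For $\chi>\chi_T$ define
$$
\Gamma_{ab}(s)=\frac{Q(s_a;s_b,s)\,Q(s;s_a,s_b)}{D(s)},\qquad \Gamma_a^0=r-\frac{s_a\psi(s_a)}2,
$$
and, with $s_\pm=s_a+s_b\pm2\sqrt{s_as_b}\cos\phi$,
\begin{equation}\label{g}
g_{ab}(\phi)=4\kappa_a\left(\Gamma^0_a+\Gamma_{ab}(s_+)+\Gamma_{ab}(s_-)\right),\qquad d_a=\kappa_a\left(4\Gamma_a^0+2\Gamma_{aa}(4s_a)\right).
\end{equation}
The functions $g_{ab}$ are even and $\pi$-periodic.

\begin{lem}\label{lem:amp}
Suppose that at some $\mathbf p_0\in\cU$ we have $s_a=N_a/L^2$, where $(N_1,N_2)$ is nonresonant. Then $\cR$ contains the field
\begin{equation}\label{amp}
\dot z_k=z_k\Big(1+\sum_{k'}G_{kk'}z_{k'}^2\Big),\qquad z_k\in\RR,\quad k,k'\in\cC/\pm.
\end{equation}
Here $G_{kk}=d_a$ and $G_{kk'}=g_{ab}(\arg k-\arg k')$ for $k\in\cC_a$, $k'\in\cC_b$, $k'\ne\pm k$.
\end{lem}
\begin{proof}
\emph{Step 1: change of variables.} Let $\lambda_a$ be the eigenvalue of $\cL(N_a/L^2)$ that vanishes at $\mathbf p_0$. To first order it equals $-\kappa_aD(N_a/L^2)$. The map from $\cU$ to $(\lambda_1,\lambda_2)$ is a local diffeomorphism at $\mathbf p_0$. Indeed, in the variables $(\chi,r)$ the gradients $(-s_a/(1+s_a),1)$ of $D$ are independent. In the variables $(\chi,L)$ the two $\chi$-derivatives have the same sign and the two $L$-derivatives have opposite signs.

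So for small $\epsilon>0$ the parameters near $\mathbf p_0$ with $|\lambda_a-\epsilon^2|<\epsilon^3$ form a nonempty open set. We take any of them and rescale the torus to $\TT$. The constants below do not depend on this choice or on $\epsilon$.

We work with even functions of $x$. Let $P$ be the spectral projection of $\cL$ for the eigenvalues $\lambda_a$ in the modes $k\in\cC$. Its range consists of the functions
$$
U_1(z)=\sum_{k\in\cC}z_ke_ke^{ik\cdot x},\qquad z_{-k}=z_k\in\RR,
$$
where $e_k$ is the eigenvector with first component $1$. We identify it with the space $\RR^N$ of the vectors $z$. By nonresonance, $\cN(U_1,U_1)$ has no modes in $\cC$, so $U_2(z)=-\cL^{-1}\cN(U_1,U_1)$ is well defined. Write
$$
U=\epsilon U_1(z)+\epsilon^2(U_2(z)+h),\qquad Ph=0,
$$
and $\mathcal B=2\cN(U_1,U_2+h)+\epsilon\cN(U_2+h,U_2+h)$. Then \eqref{eqU} becomes
\begin{equation}\label{split}
\dot z=\epsilon^2F(z,h),\qquad \dot h=\cL h+\epsilon H(z,h),
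\end{equation}
where
$$
F=\epsilon^{-2}\cL U_1+P\mathcal B,\qquad H=(1-P)\mathcal B-\epsilon\, DU_2(z)F.
$$

\emph{Step 2: a multiplier.} On the range of $1-P$ there is a bounded symmetric Fourier multiplier $J$ such that, in each mode,
\begin{equation}\label{coer}
-\cL y\cdot Jy\ge c_0|y|^2,\qquad c_0>0.
\end{equation}
For $\tau=0$ take $J=\operatorname{sign}D$. For $\tau>0$ and large $s$ take $J=\diag(1,\tau s\psi(s)/(1+s))$. Then the left side of \eqref{coer} equals
$$
(s^{\alpha/2}+r)w^2-2s\psi(s)w\zeta+s\psi(s)\zeta^2,
$$
which is uniformly positive because $s\psi(s)\to\chi$. In each of the finitely many other modes, $\cL$ is hyperbolic on the range of $1-P$, and we take a Lyapunov form for $J$. Note that $J$ is injective by \eqref{coer}. Note also that in all but finitely many modes $J$ leaves the first component unchanged.

\emph{Step 3: an invariant graph.} Let $\cK\subset\RR^N$ be compact, and let $\varphi(z)$ be a cut-off function equal to $1$ near $\cK$. We regard a large cube containing its support as a torus $\mathbb T^N$. We look for a function $h(z,x)$ on $\mathbb T^N\times\TT$, even in $x$ and with $Ph=0$, that solves
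\begin{equation}\label{inv}
\Psi(h):=\epsilon^2\varphi F(z,h)\cdot\nabla_zh-\cL h-\epsilon\varphi H(z,h)=0.
\end{equation}
Fix $\sigma>N/2+2l+4$. Let $h$ be a trigonometric polynomial in $(z,x)$ with $\|h\|_\sigma\le1$, and let $h^1$ be its first component. The operators $\nabla(1-\Delta)^{-1}$ and $\Delta(1-\Delta)^{-1}$, acting in $x$, are bounded on $H^\sigma$. Therefore
$$
\varphi\mathcal B=(V\cdot\nabla_xh^1,0)+\mathcal B',\qquad\|V\|_\sigma+\|\nabla_x\cdot V\|_\sigma+\|\mathcal B'\|_\sigma\le C.
$$
Since $V\cdot\nabla_xh^1=\nabla_x\cdot(Vh^1)-h^1\nabla_x\cdot V$, the projection of $\varphi\mathcal B$ onto any fixed finite set of $x$-modes is bounded in $H^\sigma$. In particular $\|\varphi F\|_\sigma\le C$.

In the remaining $x$-modes, both $1-P$ and $J$ leave the first component unchanged. So \eqref{comm} and an integration by parts in $x$ give
$$
|\langle\varphi H,Jh\rangle_\sigma|\le|\langle V\cdot\nabla_xh^1,h^1\rangle_\sigma|+C\|h\|_\sigma\le C\|h\|_\sigma.
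$$
The vector $\varphi F$ does not depend on $x$, and $J$ is symmetric and acts in $x$ only. So \eqref{comm} and an integration by parts in $z$ give $|\langle\varphi F\cdot\nabla_zh,Jh\rangle_\sigma|\le C\|h\|_\sigma^2$. Together with \eqref{coer} we obtain
$$
\langle\Psi(h),Jh\rangle_\sigma\ge c_0\|h\|_\sigma^2-C_1\epsilon\|h\|_\sigma .
$$
The right side is positive on the sphere $\|h\|_\sigma=2C_1\epsilon/c_0$, whose radius is less than $1$ for small $\epsilon$. The Fourier truncations commute with $J$, which is injective. By Brouwer's theorem, every Galerkin truncation of \eqref{inv} has a solution inside this sphere. By compactness, a subsequence converges to a solution $h$ of \eqref{inv} with $\|h\|_\sigma\le C\epsilon$.

Where $\varphi=1$, the graph of $h$ is invariant for \eqref{split}. It gives an embedding as in Definition \ref{def:real}, because $PU=\epsilon U_1(z)$. The field on it is $\epsilon^2F(z,h(z))$. As $\epsilon\to0$,
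$$
F(z,h(z))\to z+2P\cN(U_1,U_2)\quad\text{in }C^l(\cK),
$$
where the right side is evaluated at $\mathbf p_0$.

\emph{Step 4: the cubic terms.} At $\mathbf p_0$ both $U_1$ and $U_2$ have $\zeta=w$. By \eqref{Q}, the component $k\in\cC_a$ of $2P\cN(U_1,U_2)$ is
$$
2\kappa_a\sum_{k^1+k^2+k^3=k}\frac{Q(s_a;s^1,s)\,Q(s;s^2,s^3)}{D(s)}\,z_{k^1}z_{k^2}z_{k^3},
$$
where $k^j\in\cC$, $s^j=|k^j|^2/L^2$ and $s=|k^2+k^3|^2/L^2$. By nonresonance, $(k^1,k^2,k^3)$ is a permutation of $(k,k',-k')$. For $k'\ne\pm k$ there are six permutations, two for each of $s=0,s_+,s_-$. For $k'=\pm k$ there are two with $s=0$ and one with $s=4s_a$. For $s=0$ the fraction equals $\Gamma^0_a$, since $Q(0;s_b,s_b)=-r=-D(0)$. This gives \eqref{g} and \eqref{amp}.
\end{proof}

\subsection{Resonant angles}
For $1<\theta<4$ let
$$
\beta_1=\arccos\frac{\sqrt\theta}2,\qquad\beta_2=\arccos\frac1{2\sqrt\theta},
$$
and define the following subsets of $\RR/\pi\ZZ$:
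$$
Z_{12}=Z_{21}=\{\pm\beta_1,\pm\beta_2\},\qquad Z_{aa}=\{0,\pm\pi/3,\pm2\beta_a\}.
$$
If $s_2/s_1=\theta$, then $Z_{ab}$ is the set of angles at which $s_+$ or $s_-$ belongs to $\{0,s_1,s_2\}$.

We call $\theta$ \emph{typical} if $\pi,\beta_1,\beta_2$ are rationally independent. All but countably many $\theta$ are typical. Indeed, the $\beta_a$ are analytic in $\theta$, and no nontrivial relation holds identically: $\beta_1'$ is unbounded as $\theta\to4$, while $\beta_2'$ is bounded and nonzero.

\begin{defi}\label{def:rich}
The set $\cU$ is \emph{rich} if there are a typical $\theta$, numbers $\bar d_a$ and even functions $\bar g_{ab}$ on $\RR/\pi\ZZ$, continuous outside $Z_{ab}$, with the following two properties.
\begin{enumerate}
\item[(H1)] Let $N_1\to\infty$ and $N_2/N_1\to\theta$. For large $N_1$ there are parameters in $\cU$ with $s_a=N_a/L^2$, and positive factors $C_{N_1,N_2}$, such that $C_{N_1,N_2}\,d_a\to\bar d_a$ and $C_{N_1,N_2}\,g_{ab}\to\bar g_{ab}$ locally uniformly outside $Z_{ab}$.
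\item[(H2)] The function $\bar g_{11}$ is bounded near $0$ and has a simple pole at $2\beta_1$. The functions $\bar g_{12}$ and $\bar g_{21}$ have simple poles at $\beta_1$ and $\beta_2$. The limits
$$
\rho_c=\lim_{\phi\to\beta_c}\bar g_{12}(\phi)/\bar g_{21}(\phi)
$$
are positive, and $\rho_1\ne\rho_2$.
\end{enumerate}
\end{defi}

Let us see what (H2) means for the functions \eqref{g} when $\theta=s_2/s_1$ is typical. For $(a,b)=(1,1)$ and $\phi=2\beta_1$, the number $s_+$ crosses $s_2$ with nonzero speed, and the numerator of $\Gamma_{11}$ is $Q^1_{12}Q^2_{11}$. For $a\ne b$ and $\phi=\beta_c$, the number $s_-$ crosses $s_c$ with nonzero speed, and the numerator of $\Gamma_{ab}$ is $Q^a_{bc}Q^c_{12}$. In each case the other terms of \eqref{g} are regular. So under \eqref{signs} the required poles are present, and
\begin{equation}\label{rho}
\rho_1=\frac{\kappa_1Q^1_{12}}{\kappa_2Q^2_{11}}>0,\qquad\rho_2=\frac{\kappa_1Q^1_{22}}{\kappa_2Q^2_{12}}>0.
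\end{equation}
Consequently $\rho_1\ne\rho_2$ if and only if
\begin{equation}\label{det}
Q^1_{12}Q^2_{12}\ne Q^2_{11}Q^1_{22}.
\end{equation}

\subsection{Chains of modes}
Assume that $\cU$ is rich. Label the pairs $(\beta_c,\rho_c)$ as $(\beta_-,\rho_-)$ and $(\beta_+,\rho_+)$, in such a way that
$$
\rho:=\rho_-/\rho_+<1,
$$
and let $\gamma=\beta_1+\beta_2$. Fix $n$ and real numbers $\vartheta_1,\dots,\vartheta_n$ such that $\pi,\beta_1,\beta_2,\vartheta_1,\dots,\vartheta_n$ are rationally independent.

Let $S=(S_m)_{m\ge0}$ be a nonnegative, finitely supported sequence with $S_0=1$, and put $S_{-1}=0$. Its left and right \emph{weights} are
\begin{equation}\label{weights}
\ell_m=(-1)^m(S_m+S_{m-1}),\qquad\omega_m=\rho^{-m}\ell_m .
\end{equation}
With $n$ such sequences $S^1,\dots,S^n$ we associate the matrix
\begin{equation}\label{K}
K_{ij}=\sum_{m,m'\ge0}\ell^i_m\,\omega^j_{m'}\;\bar g_{11}\big(\vartheta_i-\vartheta_j+(m-m')\gamma\big),
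\end{equation}
where $\bar g_{11}(0)$ stands for $\bar d_1$. By rational independence, all other arguments lie outside $Z_{11}$. The next lemma is the place where $\rho\ne1$ is used.

\begin{lem}\label{lem:dense}
The matrices \eqref{K} are dense in $\RR^{n\times n}$. This remains true if we require that, for some $M$, all $S^i_m$ are positive for $m<M$ and zero for $m\ge M$.
\end{lem}
\begin{proof}
Let $\delta_m$ denote the unit sequence at $m$. The choice $S^i=\delta_0$ has weights $\delta_0-\delta_1$ and $\delta_0-\rho^{-1}\delta_1$, and gives a matrix $K^0$. It suffices to approximate $K^0+A$, where $A$ has no zero entries.

The even multiples of $\gamma$ are dense modulo $\pi$. So for each pair $(i,j)$ we can choose even integers $m_{ij}\to\infty$ with
\begin{equation}\label{return}
\vartheta_j+m_{ij}\gamma\to\vartheta_i+\gamma+2\beta_1\pmod\pi.
\end{equation}
Then $y_{ij}=\bar g_{11}(\vartheta_j+m_{ij}\gamma-\vartheta_i-\gamma)$ tends to infinity in modulus. We approach the pole from the side on which $t_{ij}=-A_{ij}/y_{ij}$ is positive. Note that $t_{ij}\to0$. Let
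$$
S^j=\delta_0+\sum_it_{ij}\rho^{m_{ij}}\delta_{m_{ij}}.
$$
Its weights are
\begin{align*}
\ell^j&=(\delta_0-\delta_1)+\sum_it_{ij}\rho^{m_{ij}}(\delta_{m_{ij}}-\delta_{m_{ij}+1}),\\
\omega^j&=(\delta_0-\rho^{-1}\delta_1)+\sum_it_{ij}(\delta_{m_{ij}}-\rho^{-1}\delta_{m_{ij}+1}).
\end{align*}
Call the first bracket the head and the sum the tail. We expand $K_{ij}$ and use \eqref{return}.
\begin{itemize}
\item The two heads give $K^0_{ij}$.
\item For the head of $\ell^i$ and the tail of $\omega^j$, the arguments of $\bar g_{11}$ tend, up to sign, to $\vartheta_{i'}-\vartheta_i+2\beta_1+p\gamma$ with $p\in\{0,1,2\}$. This lies in $Z_{11}$ only for $i'=i$ and $p=0$. That single term equals $-t_{ij}y_{ij}=A_{ij}$. The others tend to zero.
\item For the tail of $\ell^i$ and the head of $\omega^j$, the only term with a large value of $\bar g_{11}$ equals $\rho^{m_{ji}-1}A_{ji}$. It tends to zero, and so do the others.
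\item For the two tails, the arguments tend to $\vartheta_{i'}-\vartheta_{i''}+p\gamma$ with $|p|\le1$. Near these points $\bar g_{11}$ is bounded, so these terms tend to zero.
\end{itemize}
Hence $K\to K^0+A$. Finally, for fixed $M$ the matrix \eqref{K} is continuous in $(S^i_m)_{m<M}$, so zero terms can be replaced by small positive ones.
\end{proof}

\begin{lem}\label{lem:LV}
If $\cU$ is rich, then $\cR$ contains every Lotka-Volterra field
\begin{equation}\label{LV}
\dot\xi_i=\xi_i\Big(\mu_i+\sum_{j=1}^nK_{ij}\xi_j\Big),\qquad\xi\in(0,\infty)^n,
\end{equation}
with arbitrary $n$, $\mu\in\RR^n$ and $K\in\RR^{n\times n}$.
\end{lem}
\begin{proof}
By Lemmas \ref{lem:closure} and \ref{lem:dense}, we may assume that $K$ is given by \eqref{K}, with $S^i_m>0$ exactly for $m<M$.

\emph{Step 1: the modes.} For each $i\le n$ we introduce a chain of $2M+1$ labels
$$
\se_0,\ \sff_1,\ \se_1,\ \dots,\ \sff_M,\ \se_M,
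$$
and we call all these labels the \emph{chosen modes}. The mode $\se_m$ will lie on the first circle, and its reference angle is $\vartheta_i+m\gamma$. The mode $\sff_m$ will lie on the second circle, and its reference angle is $\vartheta_i+(m-1)\gamma+\beta_-$. Thus the steps along a chain are alternately $\beta_-$ and $\beta_+$.

We say that two modes, on circles $a$ and $b$, are in \emph{singular position} if the difference of their angles lies in $Z_{ab}$. By rational independence, at the reference angles this happens for two chosen modes only if they are neighbours in a chain.

Let $\phi_{a,j}$ be the angles of the chosen modes on circle $a$. Modulo $\pi$, the list \eqref{dirs} consists of the chosen modes and of \emph{extra modes}. We fix $\Theta_1,\Theta_2$ so that, at the reference angles, no extra mode is in singular position with a chosen one. For $|I|\ne1$ this excludes only finitely many values of $\Theta_a$ modulo $\pi$. For $|I|=1$ the extra angles are $\phi_{a,j}+\pi/2$, $-\phi_{a,j}$ and $-\phi_{a,j}+\pi/2$, and the claim follows from rational independence.

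Now move the $\phi_{a,j}$ slightly, so that neighbours are no longer in singular position. Let $G$ be the matrix indexed by the chosen modes with diagonal entries $\bar d_a$ and other entries $\bar g_{ab}(\phi_{a,j}-\phi_{b,j'})$. Let $G'$ be the corresponding matrix with rows indexed by the extra modes. It stays bounded as the angles approach the reference ones. We claim that $\cR$ contains the field
\begin{equation}\label{E}
\dot E=\diag(E)(\mathbf 1+GE),\qquad\dot y=\tfrac12\diag(y)(\mathbf 1+G'E),
\end{equation}
where $E>0$ is indexed by the chosen modes and $y$ by the extra ones.

To see this, take a pair $(N_1,N_2)$ from Lemma \ref{lem:lattice}, the parameters from (H1), and the field \eqref{amp}. Write the amplitudes of the extra modes as $\eta y$ and let $\eta\to0$. This removes their squares from the equations. Write the squared amplitudes of the chosen modes as $C_{N_1,N_2}E$, divide the field by $2$, and let $N_1\to\infty$. By (H1) and Lemma \ref{lem:closure}(i) we obtain the claim.

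\emph{Step 2: the strong couplings.} Consider one chain, with sequence $S$ and weights $\ell,\omega$. Let $t_1=1$ and $t_m=1/2$ for $m\ge2$. Define a tridiagonal matrix $T$ with zero diagonal by
\begin{align*}
T(\sff_m,\se_{m-1})&=-t_m/|\omega_{m-1}|,& T(\se_{m-1},\sff_m)&=\rho_-T(\sff_m,\se_{m-1}),\\
T(\sff_m,\se_m)&=-t_m/|\omega_m|,& T(\se_m,\sff_m)&=\rho_+T(\sff_m,\se_m),
\end{align*}
and a vector $\bar E$ by
$$
\bar E(\se_0)=0,\qquad\bar E(\se_m)=|\omega_m|,\qquad\bar E(\sff_m)=\frac{S_{m-1}}{\rho^{m-1}\rho_-t_m},\qquad1\le m\le M.
$$
We regard $\ell$ and $\omega$ as vectors supported on the modes $\se_m$. Then
\begin{equation}\label{null}
T\omega=0,\qquad\ell^{\top}T=0,\qquad\mathbf 1+T\bar E=0.
\end{equation}
The first two identities hold because the signs in \eqref{weights} alternate and $\rho\rho_+=\rho_-$. The third holds in the rows $\sff_m$ by the choice of $t_m$. In the row $\se_m$ it reads $\rho^{-m}(S_m+S_{m-1})=|\omega_m|$.

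From now on $T$ and $\bar E$ denote the direct sums over the chains. The subscript $o$ refers to the $n$ modes $\se_0$, and the subscript $*$ to all other chosen modes. Each block of $T_{**}$ is tridiagonal of even size, with zero diagonal and nonzero entries next to it. Hence it is invertible. The products of opposite off-diagonal entries are positive, so $\diag(\bar E_*)T_{**}$ is similar to a symmetric matrix. It is therefore hyperbolic.

\emph{Step 3: the choice of the angles.} Let $\delta>0$ be small. Near a simple pole a function takes all values of large modulus. So we can keep $\sff_1$ at its reference angle and choose the angles of $\se_1,\sff_2,\dots,\se_M$ successively, in such a way that $\delta G(\sff,\se)=T(\sff,\se)$ for each pair of neighbours $\sff,\se$ among these modes. The angles are within $O(\delta)$ of the reference ones. By (H2), $\delta G_{**}\to T_{**}$ as $\delta\to0$. By \eqref{null},
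$$
E^\delta:=-G_{**}^{-1}\mathbf 1=\delta(\bar E_*+o(1)).
$$
Thus for small $\delta$ the vector $E^\delta$ is positive and $\diag(E^\delta)G_{**}$ is hyperbolic.

The angles of the modes $\se_0$ are still free, and $E^\delta$ does not depend on them. In the $i$-th chain, let the angle of $\se_0$ run over an arc near the reference angle on which $p=\delta G(\sff_1,\se_0)$ runs over $[-2,-1/2]$. Since $\rho_-\bar E(\sff_1)=1$, the growth rate of this mode at the equilibrium $(0,E^\delta)$ is
$$
R_i=(\mathbf 1+G_{o*}E^\delta)_i=1+p+o(1)\qquad(\delta\to0),
$$
uniformly on the arc. It depends on no other free angle. Hence, for fixed small $\delta$ and all small $\eta>0$, we can choose the angles so that $R_i=\eta\mu_i$ for all $i$. Along a sequence $\eta\to0$ they converge to angles with $R_i=0$. Let $G^\delta$ be the matrix $G$ at these limiting angles. There $p=-1+o(1)$, and $T(\sff_1,\se_0)=-1$. Therefore $\delta G^\delta\to T$ as $\delta\to0$.

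\emph{Step 4: elimination.} Keep $\delta$ fixed and substitute in \eqref{E}
$$
E_o=\eta\xi,\qquad E_*=E^\delta+\eta\,(q-G_{**}^{-1}G_{*o}\xi).
$$
We obtain
\begin{align*}
\dot\xi&=\eta\diag(\xi)\left(\mu+(G_{oo}-G_{o*}G_{**}^{-1}G_{*o})\xi+G_{o*}q\right),\\
\dot q&=\diag(E^\delta)G_{**}q+o(1),\\
\dot y&=\tfrac12\diag(R')y+o(1),
\end{align*}
where $o(1)\to0$ in $C^\infty_{loc}$ as $\eta\to0$, and $R'=\mathbf 1+O(\delta)$ is a constant vector. The linear system for $(q,y)$ is hyperbolic. By Lemma \ref{lem:closure}(ii), $\cR$ contains \eqref{LV} with $K$ replaced by
$$
K^\delta=G^\delta_{oo}-G^\delta_{o*}(G^\delta_{**})^{-1}G^\delta_{*o}.
$$

\emph{Step 5: the limit $\delta\to0$.} Write $G^\delta=G^{\rm sing}+G^{\rm reg}$, where $G^{\rm sing}$ consists of the entries between neighbours. Then $\delta G^{\rm sing}\to T$, and $G^{\rm reg}$ converges to its value at the reference angles.

Let $W^j$ be the vector such that $W^j_o$ is the $j$-th unit vector and $(G^\delta W^j)_*=0$. Then $(G^\delta W^j)_o$ is the $j$-th column of $K^\delta$. By \eqref{null} and the invertibility of $T_{**}$, we have $W^j\to\omega^j$.

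Let $\tilde\ell^{\,i}$ be the vector supported on the modes $\se_m$ of the $i$-th chain with $\tilde\ell^{\,i}(\se_0)=1$ and $(\tilde\ell^{\,i})^\top G^{\rm sing}=0$. It is determined recursively by the columns $\sff_1,\dots,\sff_M$, and $\tilde\ell^{\,i}\to\ell^i$ by \eqref{null}. Consequently
$$
K^\delta_{ij}=\tilde\ell^{\,i}\cdot G^\delta W^j=\tilde\ell^{\,i}\cdot G^{\rm reg}W^j\to K_{ij},
$$
by \eqref{K}. Lemma \ref{lem:closure}(i) completes the proof.
\end{proof}

\subsection{From Lotka-Volterra systems to arbitrary flows}

\begin{lem}\label{lem:flows}
If $\cR$ contains all the fields \eqref{LV}, then it contains every nowhere vanishing smooth vector field on a closed manifold.
\end{lem}
\begin{proof}
\emph{Step 1: Li\'enard systems.} In \eqref{LV}, put $\xi_i=C+z_i$ for some of the indices, divide the corresponding affine factors by $C$, and let $C\to\infty$. This shows that $\cR$ contains every system in which some variables have arbitrary affine right-hand sides, while each of the others is positive and has an arbitrary affine logarithmic derivative.

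Let $\Phi(z)=\sum_jc_j\log A_j(z)$, where $z,c_j\in\RR^m$ and the affine functions $A_j$ are positive on a given ball. For $\eta,\epsilon>0$ the system
$$
\dot z=z',\qquad\dot z'=\epsilon^{-1}\sum_jc_j(A_j(z)-\xi_j)-\eta z,\qquad\dot\xi_j=\epsilon^{-1}\xi_j(A_j(z)-\xi_j)
$$
is of this type. With $p=\sum_jc_j\log\xi_j-z'$, its first two equations become
$$
\dot z=\sum_jc_j\log\xi_j-p,\qquad\dot p=\eta z.
$$
We let $\epsilon\to0$ and apply Lemma \ref{lem:closure}(ii) with $\Sigma=\{\xi_j=A_j(z)\}$. It follows that $\cR$ contains
\begin{equation}\label{lienard}
\dot z=\Phi(z)-p,\qquad\dot p=\eta z.
\end{equation}
On the ball, the $C^l$ closure of the span of the functions $\log A_j$ contains the constants. It also contains the $t$-derivatives of $\log(1+tA)$ at $t=0$, that is, the powers of all affine functions $A$. So it contains all polynomials. Hence \eqref{lienard} belongs to $\cR$ for every smooth $\Phi$.

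Suppose now that $\Phi$ is a diffeomorphism between open subsets of $\RR^m$ and that $D\Phi$ is everywhere hyperbolic. We let $\eta\to0$ in \eqref{lienard} and apply Lemma \ref{lem:closure}(ii) with $\Sigma=\{p=\Phi(z)\}$. This shows that $\cR$ contains
\begin{equation}\label{inverse}
\dot p=\Phi^{-1}(p).
\end{equation}

\emph{Step 2: two embeddings.} Let $X$ be a nowhere vanishing field on a closed manifold $\cM\subset\RR^n$. Write $x\odot y=xy^\top+yx^\top$, and note that $x\odot y=0$ only if $x=0$ or $y=0$. Define two maps from $\cM$ to $\RR^m=\RR^n\times\RR^{n\times n}$ by
$$
f(\xi)=(\xi,\xi\xi^\top),\qquad f_1(\xi)=Df(\xi)X(\xi)=(X(\xi),X(\xi)\odot\xi).
$$
If $f_1(\xi)=f_1(\xi')$, then $X(\xi)\odot(\xi-\xi')=0$, so $\xi=\xi'$. If $Df\,e+Df_1\,e'=0$ for $e,e'\in T_\xi\cM$, then
$$
e+DX\,e'=0,\qquad(e+DX\,e')\odot\xi+X\odot e'=0,
$$
so $e'=0$ and $e=0$. Thus $f$ and $f_1$ are embeddings, and the ranges of $Df$ and $Df_1$ meet only at zero.

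Let $\mathcal V_\xi$ be the sum of the range of $Df+Df_1$ and the orthogonal complement of the sum of those two ranges. It is a smooth bundle, complementary both to the range of $Df$ and to the range of $Df_1$. For $\lambda>0$ the formula
$$
\Phi(f_1(\xi)+y)=f(\xi)-\lambda y,\qquad y\in\mathcal V_\xi\ \text{ small},
$$
defines a diffeomorphism between neighbourhoods of $f_1(\cM)$ and $f(\cM)$.

At $y=0$ its derivative equals $-\lambda$ on $\mathcal V_\xi$. It maps $Df_1\,e$ to $Df\,e$, which equals $-Df_1\,e$ modulo $\mathcal V_\xi$. So the eigenvalues of $D\Phi$ are $-\lambda$ and $-1$, and $D\Phi$ is hyperbolic near $f_1(\cM)$. Hence $\cR$ contains \eqref{inverse}, which here reads
$$
\dot p=Df(\xi)X(\xi)-\lambda^{-1}(p-f(\xi)),\qquad p\in f(\xi)+\mathcal V_\xi.
$$
The manifold $f(\cM)$ is invariant and carries the field $X$. The normal rate is $-\lambda^{-1}+O(1)$, and the tangential rates do not depend on $\lambda$. So, given $l$, this manifold is $l$-normally hyperbolic for small $\lambda$. By (P1), every sufficiently accurate realization of \eqref{inverse} contains an invariant copy of $\cM$ with a field $C^l$-close to $X$. Therefore $X\in\cR$.
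\end{proof}

\section{Proof of Theorem \ref{th:torus}}\label{sec:5}

Let $L=1$ and $\cU=\{(\chi,r):\chi>0,\ 1-\varepsilon<r/\chi<1\}$. By Lemmas \ref{lem:LV} and \ref{lem:flows}, it is enough to prove that $\cU$ is rich. Fix a typical $\theta\in(1,2)$.

\subsection{Verification of (H1)}
Let $N_1\to\infty$ and $N_2/N_1\to\theta$. The equations $D(N_1)=D(N_2)=0$ are linear in $(\chi,r)$. Their solution is given by
$$
\chi=\frac{N_2^{\alpha/2}-N_1^{\alpha/2}}{(1+N_1)^{-1}-(1+N_2)^{-1}},\qquad\chi-r=N_1^{\alpha/2}+\frac\chi{1+N_1}.
$$
With $c_\theta=(\theta^{\alpha/2}-1)/(1-\theta^{-1})>0$ we have
$$
\chi\sim c_\theta N_1^{1+\alpha/2},\qquad\chi-r\sim(1+c_\theta)N_1^{\alpha/2}.
$$
Thus $r/\chi$ tends to $1$ from below, and $(\chi,r)\in\cU$ for large $N_1$.

Write $D(s)=s^{\alpha/2}-(\chi-r)+\psi(s)$. Locally uniformly for positive arguments,
$$
N_1^{-\alpha/2}D(N_1s)\to\bar D(s):=s^{\alpha/2}-1-c_\theta+\frac{c_\theta}s,
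$$
$$
\chi^{-1}Q(N_1s'';N_1s,N_1s')\to\bar Q(s'';s,s'),
$$
where $\bar Q$ is given by \eqref{Q} with $\psi(s)=1/s$ and $r=1$. The function $\bar D$ is strictly convex in $\log s$. So its only zeros are $1$ and $\theta$, and they are simple.

By \eqref{kappa}, $\kappa_a/\kappa_1\to\bar\kappa_a$, where $\bar\kappa_1=1$, and $\bar\kappa_2=1$ for $\tau=0$, $\bar\kappa_2=\theta$ for $\tau>0$. Take
$$
C_{N_1,N_2}=\frac{N_1^{\alpha/2}}{\kappa_1\chi^2}.
$$
Since $\Gamma^0_a=O(\chi)$, its contribution to $C_{N_1,N_2}\,g_{ab}$ and to $C_{N_1,N_2}\,d_a$ is $O(1/N_1)$. Hence (H1) holds. The limits $\bar g_{ab}$, $\bar d_a$ are given by \eqref{g} with $\bar D$, $\bar Q$, $\bar\kappa_a$, with $(s_1,s_2)=(1,\theta)$, and with $\Gamma^0_a=0$.

\subsection{Verification of (H2)}
We have $\bar Q(1;1,s)=-(1+s)/4$ and $\bar Q(s;1,1)=s/2-1$, while $\bar D(s)\to\infty$ as $s\to0$ and $\bar D(4)\ne0$. So $\bar g_{11}$ is bounded near $0$. Next,
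$$
\bar Q^1_{12}=-\frac{1+\theta}4,\qquad\bar Q^2_{11}=\frac\theta2-1,\qquad\bar Q^1_{22}=\frac1{2\theta}-1,\qquad\bar Q^2_{12}=-\frac{1+\theta^{-1}}4 .
$$
All four numbers are negative, because $1<\theta<2$. Moreover
$$
\bar Q^1_{12}\bar Q^2_{12}-\bar Q^2_{11}\bar Q^1_{22}=\frac{9(\theta-1)^2}{16\,\theta}\ne0 .
$$
The computation that led to \eqref{rho} and \eqref{det} applies to $\bar g_{ab}$ and gives (H2). Theorem \ref{th:torus} is proved. \qed

\section{Proof of Theorem \ref{th:plane}}\label{sec:6}

\subsection{The nondegeneracy condition}
Fix $r$. Put
$$
\psi_a=\psi(s_a),\qquad b_a=s_a\psi_a=s_a^{\alpha/2}+r,\qquad\Xi=(s_2-s_1)(\psi_1-\psi_2)>0.
$$
By \eqref{Q},
$$
4Q^a_{12}=s_a(\psi_1+\psi_2)-\Xi-4r,\qquad2Q^2_{11}=s_2\psi_1-2r,\qquad2Q^1_{22}=s_1\psi_2-2r.
$$
We multiply out and use $\psi_1-\psi_2=(s_2-s_1)\psi_1\psi_2/\chi$. This gives
\begin{equation}\label{detformula}
16\left(Q^1_{12}Q^2_{12}-Q^2_{11}Q^1_{22}\right)=\Xi\left(12r-2b_1-2b_2+\frac{b_1b_2}\chi\right).
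\end{equation}
Since $0<b_1<\chi$, the last bracket is less than $12r-b_2$, which is negative for large $\chi$. The bracket is analytic on $(\chi_T,\infty)$. Hence \eqref{det} fails only on a discrete subset of this interval.

\subsection{Richness and the category argument}
Let $I\subset\mathcal I(\alpha,r)$ be an open interval, let $L_0>0$, and put $\cU=I\times(L_0,\infty)$. The ratio $s_2/s_1$ is continuous and strictly increasing in $\chi$. So there is $\chi_0\in I$ at which $\theta=s_2/s_1$ is typical and \eqref{det} holds.

Let $\bar g_{ab}$ and $\bar d_a$ be given by \eqref{g} at $\chi_0$. Since $D(0)$ and $D(4s_1)$ are nonzero, $\bar g_{11}$ is bounded near $0$. The rest of (H2) follows from \eqref{signs}, \eqref{rho} and \eqref{det}.

If $N_1\to\infty$ and $N_2/N_1\to\theta$, define $\chi$ by $s_2/s_1=N_2/N_1$, and then $L$ by $L^2=N_1/s_1$. Then $\chi\to\chi_0$ and $L\to\infty$, so (H1) holds with $C_{N_1,N_2}=1$. Thus $\cU$ is rich.

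Fix $X$, $l$, $\varepsilon$ and $L_0$. Consider the set of $\chi\in\mathcal I(\alpha,r)$ for which $X$ is $(l,\varepsilon)$-realized with some $L>L_0$. By Lemmas \ref{lem:LV} and \ref{lem:flows}, its interior meets every interval $I$ as above. So it contains an open dense subset of $\mathcal I(\alpha,r)$.

There are countably many closed manifolds up to diffeomorphism. On each of them the nowhere vanishing fields have a countable $C^\infty$-dense subset. We intersect the above sets over these fields and over integer values of $l$, $1/\varepsilon$ and $L_0$. The result is the required residual set.

\subsection{The set $\mathcal I(\alpha,r)$}
As $\chi\downarrow\chi_T$, both $s_1$ and $s_2$ tend to the minimum point $s_T$ of $\chi_*$. All the numbers $Q^c_{ab}$ then tend to $(s_T^{\alpha/2}-r)/2$. So \eqref{signs} holds on an interval $(\chi_T,\chi_1)$ unless $s_T^{\alpha/2}=r$. The point $s_T$ solves
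$$
\frac\alpha2\,\frac{s^{\alpha/2}}{s^{\alpha/2}+r}=\frac1{1+s}.
$$
Hence $s_T^{\alpha/2}=r$ forces $s_T=4/\alpha-1$, that is, $r=(4/\alpha-1)^{\alpha/2}$. Theorem \ref{th:plane} is proved. \qed

\begin{thebibliography}{99}

\bibitem{ATEYM} M.~Aida, T.~Tsujikawa, M.~Efendiev, A.~Yagi and M.~Mimura. Lower estimate of the attractor dimension for a chemotaxis growth system. \emph{J. London Math. Soc.}, 74, 2006.

\bibitem{BG2} J.~Burczak and R.~Granero-Belinch\'on. On a generalized doubly parabolic Keller-Segel system in one spatial dimension. arXiv:1407.2793.

\bibitem{BG} J.~Burczak and R.~Granero-Belinch\'on. Suppression of blow up by a logistic source in 2D Keller-Segel system with fractional dissipation. arXiv:1609.03935.

\bibitem{BG5} J.~Burczak and R.~Granero-Belinch\'on. Boundedness and homogeneous asymptotics for a fractional logistic Keller-Segel equations. arXiv:1707.04527.

\bibitem{Cil} J.~Cilleruelo. The distribution of the lattice points on circles. \emph{J. Number Theory}, 43, 1993.

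\bibitem{DP} E.~N. Dancer and P.~Pol\'a\v cik. Realization of vector fields and dynamics of spatially homogeneous parabolic equations. \emph{Mem. Amer. Math. Soc.}, 140, 1999.

\bibitem{EIM} S.-I. Ei, H.~Izuhara and M.~Mimura. Spatio-temporal oscillations in the Keller-Segel system with logistic growth. \emph{Physica D}, 277, 2014.

\bibitem{F1} N.~Fenichel. Persistence and smoothness of invariant manifolds for flows. \emph{Indiana Univ. Math. J.}, 21, 1971.

\bibitem{F2} N.~Fenichel. Geometric singular perturbation theory for ordinary differential equations. \emph{J. Differential Equations}, 31, 1979.

\bibitem{Hecke} E.~Hecke. Eine neue Art von Zetafunktionen und ihre Beziehungen zur Verteilung der Primzahlen II. \emph{Math. Z.}, 6, 1920.

\bibitem{HPS} M.~W. Hirsch, C.~C. Pugh and M.~Shub. \emph{Invariant manifolds}. Lecture Notes in Mathematics 583, Springer, 1977.

\bibitem{Kato} T.~Kato. Locally coercive nonlinear equations, with applications to some periodic solutions. \emph{Duke Math. J.}, 51, 1984.

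\bibitem{KS} E.~F. Keller and L.~A. Segel. Initiation of slime mold aggregation viewed as an instability. \emph{J. Theoret. Biol.}, 26, 1970.

\bibitem{KWW} F.~Kong, M.~Ward and J.~Wei. Existence, stability and slow dynamics of spikes in a 1D minimal Keller-Segel model with logistic growth. arXiv:2307.15896.

\bibitem{KV} V.~Kozlov and S.~Vakulenko. On chaos in Lotka-Volterra systems: an analytical approach. \emph{Nonlinearity}, 26, 2013.

\bibitem{LWZ} J.~Liu, Y.~Wang and T.~Zhou. Finite time blowup for Keller-Segel equation with logistic damping in three dimensions. arXiv:2504.12231.

\bibitem{OTYM} K.~Osaki, T.~Tsujikawa, A.~Yagi and M.~Mimura. Exponential attractor for a chemotaxis-growth system of equations. \emph{Nonlinear Anal.}, 51, 2002.

\bibitem{PH} K.~J. Painter and T.~Hillen. Spatio-temporal chaos in a chemotaxis model. \emph{Physica D}, 240, 2011.

\bibitem{Pol} P.~Pol\'a\v cik. High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations. \emph{J. Differential Equations}, 119, 1995.

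\bibitem{PR} M.~Prizzi and K.~P. Rybakowski. Complicated dynamics of parabolic equations with simple gradient dependence. \emph{Trans. Amer. Math. Soc.}, 350, 1998.

\bibitem{RSS} A.~M. Rucklidge, M.~Silber and A.~C. Skeldon. Three-wave interactions and spatiotemporal chaos. \emph{Phys. Rev. Lett.}, 108, 2012.

\bibitem{STS} M.~Silber, C.~M. Topaz and A.~C. Skeldon. Two-frequency forced Faraday waves: weakly damped modes and pattern selection. \emph{Physica D}, 143, 2000.

\bibitem{Tao} T.~Tao. On the universality of the incompressible Euler equation on compact manifolds. \emph{Discrete Contin. Dyn. Syst.}, 38, 2018.

\bibitem{TW} J.~I. Tello and M.~Winkler. A chemotaxis system with logistic source. \emph{Comm. Partial Differential Equations}, 32, 2007.

\bibitem{TdL} F.~Torres de Lizaur. Chaos in the incompressible Euler equation on manifolds of high dimension. \emph{Invent. Math.}, 228, 2022.

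\bibitem{Vak} S.~A. Vakulenko. Reaction-diffusion systems with prescribed large time behaviour. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 66, 1997.

\end{thebibliography}

\end{document}
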